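\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathsf T}

\title{A short proof that the two color bipartite Ramsey number is at most $8\cdot 2^t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The bipartite Ramsey number $b_q(t)$ is the least $n$ for which $K_{n,n}$ cannot be edge-colored with $q$ colors without creating a monochromatic $K_{t,t}$. We prove, in about a page, that $b_2(t)\le 8\cdot2^t$ for all $t\ge1$. In fact, for $0<p<1$, edge density $p$ forces a $K_{t,t}$ in a bipartite graph once each class has $2(1-p)^{-2}p^{-t}$ vertices. For $p\le1/2$ this gives a theorem of Person with the constant $8$ in place of $128$. The proof is an induction on $t$ for a single linear inequality.
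\end{abstract}

\maketitle

\noindent\textbf{AI disclosure.}
The argument and the text are due to Claude, an AI model.

\section{Introduction}

By Ramsey's theorem~\cite{Ramsey}, a two-colored complete graph contains a monochromatic clique of any prescribed order if it is large enough. The quantitative question for bipartite graphs goes back to Beineke and Schwenk~\cite{BS}. For $s\le t$, denote by $b(s,t)$ the least $n$ such that each red--blue coloring of $K_{n,n}$ has a monochromatic $K_{s,t}$, in either orientation. The analogue of $b(t,t)$ for $q$ colors is denoted by $b_q(t)$.

Upper bounds usually come from the densest color class, and so from the Zarankiewicz number $z(n_1,n_2;t,t)$, the largest number of edges in a $K_{t,t}$-free bipartite graph with classes of sizes $n_1$ and $n_2$. The estimate
\[
 z(n,n;t,t)\le (t-1)^{1/t}n^{2-1/t}+(t-1)n
\]
of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} leads to $b_2(t)=O(t2^t)$. Explicit bounds of this order were given by Irving~\cite{Irving} and Thomason~\cite{Thomason}. In the other direction, $b_2(t)=\Omega(t2^{t/2})$, see Hattingh and Henning~\cite{HH}.

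Using ideas of F\"uredi~\cite{Furedi}, Conlon~\cite{Conlon} showed that
\begin{equation}\label{eq:conlon}
 b(s,t)\le(1+o_{s\to\infty}(1))\,2^s(t-s+2\log_2s),
\end{equation}
and hence $b_2(t)=O(2^t\log t)$.

Two proofs of $b_2(t)=O(2^t)$ appeared in September 2026. Mubayi~\cite{Mubayi} found a $K_{t,t}$ at density $p\in(0,1)$ in classes of size $2^{41}[p(1-p)]^{-20}p^{-t}$, by means of a potential function and stability estimates for the densities between neighborhoods. Person~\cite{Person} showed that $128p^{-t}$ vertices per class are enough for all $t\ge 1$ and $0<p\le1/2$, by a recursion that alternates between the classes and prunes vertices of low degree. In a later paper~\cite{Person2}, which starts from dependent random choice, he gained a further factor $\exp(\Omega_p(\log^2t))$ when $p$ is fixed and $t$ is sufficiently large.

We give a much shorter proof of the main theorem of~\cite{Person}, in the following stronger form.

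\begin{theorem}[Density bound]\label{thm:density}
Fix a real number $0<p<1$ and an integer $t\ge1$. A bipartite graph with classes of sizes $n_1,n_2$ and at least $pn_1n_2$ edges contains $K_{t,t}$ provided that
\[
 \min\{n_1,n_2\}\ge\frac{2}{(1-p)^2}\,p^{-t}.
\]
In particular, if $p\le1/2$, then $\min\{n_1,n_2\}\ge8p^{-t}$ suffices.
\end{theorem}

For fixed $p$ and large $t$ the bound of~\cite{Person2} remains better. The point of Theorem~\ref{thm:density} is its proof, which treats all $p$ and $t$ at once and needs only the Cauchy--Schwarz inequality and the definition of a singular value.

Three of its ingredients come from earlier work. Passing from a graph to the graph between the neighborhoods of the two ends of an edge is the basic step of Mubayi~\cite{Mubayi}. Nikiforov~\cite{Nikiforov} summed an inductive Zarankiewicz bound over vertex neighborhoods to get a quadratic inequality for the number of edges, and derived a similar inequality for the spectral radius. Induction on the excess of edges over a fixed density was used by Gupta, Ndiaye, Norin and Wei~\cite{GNNW} for classical Ramsey numbers. What we add is the induction hypothesis~\eqref{eq:core} below, together with the observation that the largest singular value carries it from $t$ to $t+1$.

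\begin{corollary}\label{cor:two}
We have $b_2(t)\le8\cdot2^t$ for all integers $t\ge1$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:density} with $p=1/2$ for the more frequent color.
\end{proof}

\subsection{Organization of the paper}
Section~\ref{sec:aux} contains four standard estimates for numbers of walks. Section~\ref{sec:overview} motivates the induction hypothesis, and Section~\ref{sec:proof} proves Theorem~\ref{thm:density}. Applications to more colors, Zarankiewicz numbers and $b(s,t)$ follow in Section~\ref{sec:closing}.

\section{An auxiliary lemma}\label{sec:aux}

Throughout, $G$ is a bipartite graph with classes $V_1,V_2$ of sizes $n_1,n_2$. A vertex $x$ has neighborhood $N(x)$ and degree $d(x)$. Edges are written $xy$ with $x\in V_1$ and $y\in V_2$, and $\sum_{xy}$ is a sum over all edges. We let $e_{xy}$ be the number of edges between $N(y)$ and $N(x)$.

Let $M$ be the $V_1\times V_2$ zero-one matrix of $G$ and let $\sigma$ be its largest singular value. Thus $\sigma^2$ is the largest eigenvalue of $MM^\T$, and $M$ and $M^\T$ stretch Euclidean norms by a factor of at most $\sigma$.

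\begin{lemma}[Counting short walks]\label{lem:walks}
If $G$ has an edge, then $\sigma>0$ and
\begin{align*}
 &\text{\textup{(a)}}\quad e(G)\le\sigma\sqrt{n_1n_2},
 &&\text{\textup{(b)}}\quad \sum_{xy}\bigl(d(x)+d(y)\bigr)\le\sigma^2(n_1+n_2),\\
 &\text{\textup{(c)}}\quad \sum_{xy}d(x)d(y)\le\sigma^3\sqrt{n_1n_2},
 &&\text{\textup{(d)}}\quad \sum_{xy}e_{xy}\ge\sigma^4.
\end{align*}
\end{lemma}
\begin{proof}
Since $M\ne0$, we have $\sigma>0$. Let $u$ and $v$ be the all-ones vectors on $V_1$ and $V_2$. The vectors $Mv$ and $M^\T u$ list the degrees in $V_1$ and $V_2$, and their norms are at most $\sigma\sqrt{n_2}$ and $\sigma\sqrt{n_1}$. The left-hand sides of (a), (b) and (c) equal
\[
 u^\T Mv,\qquad \|Mv\|^2+\|M^\T u\|^2,\qquad (Mv)^\T M(M^\T u),
\]
so these three bounds follow, using Cauchy--Schwarz for (a) and (c). Finally,
\[
 \sum_{xy}e_{xy}
 =\sum_{x,x'\in V_1}\ \sum_{y,y'\in V_2}M_{xy}M_{x'y}M_{x'y'}M_{xy'}
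 =\operatorname{tr}\bigl((MM^\T)^2\bigr)\ge\sigma^4.\qedhere
\]
\end{proof}

\section{Proof overview}\label{sec:overview}

This section is motivation only. We want to bound $\rho^t$ by a constant multiple of $1/n_1+1/n_2$ when $G$ is $K_{t,t}$-free and has density $\rho$. It is natural to use induction, passing to the graph between $N(y)\setminus\{x\}$ and $N(x)\setminus\{y\}$ for an edge $xy$. However, these graphs may have very different sizes and densities. Moreover, the cost of removing $x$ and $y$ is governed by the derivative $t\rho^{t-1}$, which is large if the density drifts towards $1$.

Both difficulties disappear when $\rho^t$ is replaced by its tangent line at the fixed point $p$,
\[
 p^{t-1}\bigl(t\rho-(t-1)p\bigr).
\]
After multiplication by $n_1n_2$, the desired inequality is linear in $e(G)$, $n_1n_2$ and $n_1+n_2$. We can therefore add it up over all edges $xy$, and the resulting sums are those of Lemma~\ref{lem:walks}. Removing $x$ and $y$ now costs $tp^{t-1}$ whatever the density, and these costs add up to $(1-p)^{-2}$.

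\section{Proof of the density bound}\label{sec:proof}

Fix $0<p<1$, and define $c_1=0$ and $c_{t+1}=(c_t+t)/p$. Then
\begin{equation}\label{eq:ct}
 0\le c_t=p^{1-t}\sum_{j=1}^{t-1}jp^{j-1}<\frac{p^{1-t}}{(1-p)^2}.
\end{equation}

\begin{lemma}[The linear inequality]\label{lem:core}
For every integer $t\ge1$, every $K_{t,t}$-free bipartite graph $G$ with classes of sizes $n_1,n_2\ge0$ satisfies
\begin{equation}\label{eq:core}
 t\,e(G)\le(t-1)p\,n_1n_2+c_t(n_1+n_2).
\end{equation}
\end{lemma}
\begin{proof}
The inequality is trivial for graphs without edges, which settles $t=1$. Assume that it holds for $t$, and let $G$ be a $K_{t+1,t+1}$-free bipartite graph with at least one edge.

\medskip
\noindent\textbf{One edge.}
For an edge $xy$, let $G_{xy}$ be the subgraph induced between $N(y)\setminus\{x\}$ and $N(x)\setminus\{y\}$. It is $K_{t,t}$-free, since $x$ and $y$ would extend a $K_{t,t}$ to a $K_{t+1,t+1}$. Its classes have fewer than $d(y)$ and $d(x)$ vertices, and it has $e_{xy}-d(x)-d(y)+1$ edges. So the induction hypothesis gives
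\[
 t\,e_{xy}\le(t-1)p\,d(x)d(y)+(c_t+t)\bigl(d(x)+d(y)\bigr).
\]

\medskip
\noindent\textbf{Summing over all edges.}
Put $\tau=p\sqrt{n_1n_2}$ and recall that $c_t+t=pc_{t+1}$. Sum the last inequality over all edges, apply parts (b)--(d) of Lemma~\ref{lem:walks}, and divide by $\sigma^2$. This yields
\[
 t\sigma^2-(t-1)\tau\sigma\le pc_{t+1}(n_1+n_2).
\]
Subtracting $t(\sigma-\tau)^2\ge0$ from the left-hand side, we get
\[
 (t+1)\tau\sigma-t\tau^2\le pc_{t+1}(n_1+n_2).
\]
Here $\tau^2=p^2n_1n_2$, and $\tau\sigma\ge p\,e(G)$ by Lemma~\ref{lem:walks}(a). Division by $p$ gives
\[
 (t+1)e(G)\le tp\,n_1n_2+c_{t+1}(n_1+n_2),
\]
which is~\eqref{eq:core} for $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose that $G$ is $K_{t,t}$-free, with $n_1,n_2\ge1$ and $e(G)\ge pn_1n_2$. Then~\eqref{eq:core} implies $pn_1n_2\le c_t(n_1+n_2)$. By~\eqref{eq:ct},
\[
 \min\{n_1,n_2\}\le\frac{2n_1n_2}{n_1+n_2}\le\frac{2c_t}{p}<\frac{2}{(1-p)^2}\,p^{-t},
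\]
contrary to the assumption. For $p\le1/2$ we have $2(1-p)^{-2}\le8$.
\end{proof}

\section{Concluding remarks and further consequences}\label{sec:closing}

The two applications in~\cite[Section~5]{Person} inherit the smaller constant.

\begin{corollary}[Several colors]
If $q\ge2$ and $t\ge1$ are integers, then $b_q(t)\le\lceil 2q^{t+2}/(q-1)^2\rceil\le8q^t$.
\end{corollary}
\begin{proof}
Some color appears on at least a $1/q$ fraction of the edges, so Theorem~\ref{thm:density} applies with $p=1/q$.
\end{proof}

\begin{corollary}[Zarankiewicz numbers]
Whenever $n_2\ge n_1\ge8\cdot2^t$, we have
\[
 z(n_1,n_2;t,t)<8^{1/t}n_1^{1-1/t}n_2.
\]
\end{corollary}
\begin{proof}
The right-hand side is $pn_1n_2$ for $p=(8/n_1)^{1/t}\le1/2$, and $n_1=8p^{-t}$. By Theorem~\ref{thm:density}, that many edges force a $K_{t,t}$.
\end{proof}

A different base case in the induction removes the error term from~\eqref{eq:conlon} and replaces the logarithm by a constant.

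\begin{corollary}[Unbalanced bicliques]
For all integers $1\le s\le t$,
\[
 b(s,t)\le2^s(t-s+8).
\]
\end{corollary}
\begin{proof}
Put $r=t-s$ and $c_k'=c_k+\frac r2p^{1-k}$. We claim that, for each $k\ge1$, a bipartite graph $G$ with no $K_{k,k+r}$ in either orientation satisfies
\[
 k\,e(G)\le(k-1)p\,n_1n_2+c_k'(n_1+n_2).
\]
For $k=1$ all degrees are at most $r$, so $e(G)\le\frac r2(n_1+n_2)$, as claimed. The induction step is that of Lemma~\ref{lem:core}: we still have $c'_k\ge0$ and $c_k'+k=pc_{k+1}'$, and the vertices $x,y$ extend any $K_{k,k+r}$ in $G_{xy}$ to a $K_{k+1,k+1+r}$.

Now let $K_{n,n}$ be two-colored with no monochromatic $K_{s,t}$. The claim for the more frequent color, with $k=s$ and $p=1/2$, gives $n^2/2\le2nc_s'$. By~\eqref{eq:ct}, $n\le4c_s'<2^s(r+8)$.
\end{proof}

\end{document}
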